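\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\aut}{\G^{aut}(B,\psi)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Sl}{\mathscr{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notaz}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fusion rules and simplicity for free wreath products]{\textbf{The free wreath product by an arbitrary finite dimensional action: fusion rules and simplicity}}
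\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ and $\Hq$ be compact quantum groups and let $\beta$ be an action of $\Hq$ on a finite dimensional C*-algebra $B$. We find the irreducible representations and the fusion rules of the free wreath product $\G\wr_{*,\beta}\Hq$, with no assumption on $\G$, $\Hq$ or $\beta$. For $\dim(B)\geq2$, we then determine exactly when the reduced C*-algebra of $\G\wr_*\aut$ is simple, for every $\G$ and every faithful state $\psi$, tracial or not. In the simple cases the von Neumann algebra is a factor. These cases include $S_N^+$ for all $N\geq5$, and the proof also applies to all the free orthogonal quantum groups $O_F^+$ of size at least $3$.
\end{abstract}

\maketitle

\section*{Introduction}

A finite dimensional C*-algebra $B$ with a faithful state $\psi$ has a quantum automorphism group $\aut$, constructed by Wang \cite{wan98}, whose representations were described by Banica \cite{ban99,ban02}. For $B=\C^N$ with the uniform state it is the quantum permutation group $S_N^+$. Bichon \cite{bic04} defined the free wreath product by $S_N^+$, and its fusion rules were obtained in increasing generality in \cite{bv09,lem14,lt16}. Pittau \cite{pit16} replaced $S_N^+$ by $\aut$ and computed the fusion rules of $\widehat\Gamma\wr_*\aut$ for a discrete group $\Gamma$ and $\dim(B)\geq4$. Fima and Pittau \cite{fp16} then replaced $\widehat\Gamma$ by any compact quantum group $\G$. Tarrago and Wahl \cite{tw18} allowed quantum subgroups of $\aut$ acting in a centrally ergodic way, with $\psi$ the Markov trace, and identified the intertwiners with a free product of planar algebras in the sense of Bisch and Jones \cite{bj97}. Finally, Fima and Troupel \cite{ft25} defined $\G\wr_{*,\beta}\Hq$ for any action $\beta$ of any compact quantum group $\Hq$ on $B$, and studied it without using its representation theory. The representation category of one family of examples was recently constructed by Qiu \cite{qiu26}.

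On the analytic side, Brannan \cite{bra13} proved that $C_r(\aut)$ is simple and that $L^\infty(\aut)$ is a factor when $\psi$ is a $\delta$-trace and $\dim(B)\geq8$. The simplicity theorems of \cite{lem14,pit16,wah14,fp16} rest on this result and inherit its restrictions. For $O_F^+$, Vaes and Vergnioux \cite{vv07} obtained the same two properties when $F$ is close enough to a unitary; see \cite{av24} for a recent account. Fima and Troupel \cite{ft25} proved factoriality of $\G\wr_{*,\beta}\Hq$ when $\G$ and $\Hq$ are infinite and $\beta$ is $2$-ergodic. Fima and Qiu \cite{fq25} treated the translation action of a finite group dual.

Our first result, Theorem \ref{main}, gives the irreducible representations and the fusion rules of $\G\wr_{*,\beta}\Hq$ in full generality. The action need not be faithful or ergodic, the state need not be a trace or a $\delta$-form, and $\dim(B)$ is arbitrary. The irreducible representations are reduced words whose letters are, alternately, equivariant correspondences for $\Hq$ and representations of $\G$. The idea that a free wreath product is a corner of a free product comes from \cite{lt16,tw18}. We do not treat the amalgamated variant of \cite{ft25}.

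Our second result, Theorem \ref{simple}, settles the simplicity question for the free wreath products by $\aut$. If $\dim(B)\geq2$ and $\W=\G\wr_*\aut$ is non-trivial, then $C_r(\W)$ is simple if and only if $\W$ is not coamenable and $(B,\psi)$ is not $\C^2$ with the uniform state. In that case the Haar state is the only KMS state and $L^\infty(\W)$ is a factor. This covers every non-trivial $\G$ when $\dim(B)\geq3$. It covers the trivial $\G$ for every $\delta$-form when $\dim(B)\geq5$. Both bounds are optimal. To our knowledge the result is new already for $S_5^+$, $S_6^+$ and $S_7^+$. The proof also removes the condition on $F$ from the simplicity and factoriality statements of \cite{vv07} (Remark \ref{of}). We use the averaging operators of \cite{vv07}, but replace the spectral gap estimate and the rapid decay property by a martingale argument.

\section{Correspondences and the quantum automorphism group}

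In this section we describe the letters from which the irreducible representations will be built. We then collect three facts about $\aut$, which are needed only in Subsection \ref{sstl}.

\begin{notaz}\label{conv}
We follow \cite{nt13} for compact quantum groups, and write $h$ for the Haar state. Representations are unitary. They are finite dimensional, except for those called $K$ or $K'$, which are arbitrary direct sums of irreducible ones. We identify a representation $v$ on $H_v$ with the coaction $\xi\mapsto v(\xi\ot1)$.

Let $Q_v$ be the Woronowicz matrix of $v$, let $d_v=\Tr(Q_v)=\Tr(Q_v^{-1})$ and put $\tr_v=d_v^{-1}\Tr(Q_v\,\cdot)$. We have $Q_{v\ot w}=Q_v\ot Q_w$, and intertwiners intertwine these matrices. The partial traces $\id\ot\Tr(Q_v\,\cdot)$ and $\Tr(Q_v^{-1}\,\cdot)\ot\id$ send intertwiners to intertwiners. If $Q_v$ is diagonal with entries $Q_i$, the modular group of $h$ satisfies $\sigma_{-\sqrt{-1}}(v_{ij})=Q_iQ_jv_{ij}$.
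\end{notaz}

Fix an action $\beta:B\to B\ot\Pol(\Hq)$ preserving a faithful state $\psi$, and let $u$ be the associated representation on $L^2(B,\psi)$. Let $(z_i)_{i\in I}$ be the minimal projections of the algebra of invariant central elements of $B$. Put $B_i=z_iB$, and add an index $0\notin I$ with $B_0=\C$.

\begin{deff}
For $i,j\in I\cup\{0\}$, an object of $\CC_{ij}$ is a finite dimensional right Hilbert $B_j$-module $E$, with a unital left $*$-action of $B_i$ and a comodule structure $\beta_E:E\to E\ot\Pol(\Hq)$, such that
$$\beta_E(b\xi b')=\beta(b)\beta_E(\xi)\beta(b'),\qquad\langle\beta_E(\xi),\beta_E(\xi')\rangle=\beta(\langle\xi,\xi'\rangle).$$
We call $E$ an equivariant correspondence. The morphisms are the equivariant bimodule maps.
\end{deff}

With the relative tensor product, written $E\ot E'$ or $EE'$, the categories $\CC_{ij}$ form a semisimple C*-2-category $\CC$. Its units $1_i=B_i$ are simple, and $\CC_{00}=\Rep(\Hq)$. Let $X_i=B_i\in\CC_{0i}$ and $\bar X_i=L^2(B_i,\psi)\in\CC_{i0}$. The unit $\C\to X_i\bar X_i$ and the multiplication $\bar X_iX_i\to1_i$ solve the conjugate equations, and $u=\bigoplus_{i\in I}X_i\bar X_i$. Since $1_i\subset\bar X_iX_i$, every object is a summand of a product of the $X_i$, the $\bar X_i$ and representations of $\Hq$. Hence every $E$ has a conjugate $\bar E$, a standard solution $R_E:1\to E\bar E$ of the conjugate equations, and a dimension $d_E=\|R_E\|^2$. Standard solutions and dimensions are additive and multiplicative \cite{lr97}.

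For the rest of this section, $\Hq=\aut$, $\dim(B)\geq5$, and $\psi$ is a $\delta$-form: the multiplication $m_B$ satisfies $m_Bm_B^*=\delta\,\id$. By \cite{ban99,ban02}, the intertwiners between tensor powers of $u$ form the even part of the Temperley--Lieb category with loop value $\sqrt\delta$, one leg $B$ corresponding to two strands. The irreducible representation $u^n$ acts on the space $H_n$ of those tensors in $(\ker\psi)^{\ot n}$ which are killed by the multiplication of any two consecutive legs. The orthogonal projection $p_n:B^{\ot n}\to H_n$ is the Jones--Wenzl projection on $2n$ strands. We write $Q_n,d_n,\tr_n$ for the data of $u^n$. There is $0<q<1$ with $d_n=q^{-n}+q^{-n+1}+\dots+q^n$. Operators on $H_n$ are extended by zero to $B^{\ot n}$, and $C$ denotes constants depending only on $(B,\psi)$.

We use two known estimates. The first is \cite[Lemma A.4]{vv07}:
\begin{equation}\label{jw}
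\|(p_{a+b}\ot1_c)(1_a\ot p_{b+c})-p_{a+b+c}\|\leq Cq^b.
\end{equation}
The second concerns the decomposition $u^m\ot u^k=\bigoplus_{j=0}^{2\min(m,k)}u^{m+k-j}$. Let $r_i\in H_i\ot H_i$ be a unit invariant vector. Put $t_{2i}=r_i$ and $t_{2i+1}=\delta^{-1/2}(1\ot r_i\ot1)m_B^*$. Then there are isometric intertwiners
\begin{equation}\label{V}
V_j^{m,k}=\kappa_j^{m,k}\,(p_m\ot p_k)(1\ot t_j\ot1)p_{m+k-j},\qquad1\leq\kappa_j^{m,k}\leq C,
\end{equation}
where $t_j$ is placed at the junction of $H_m$ and $H_k$. Indeed, by the theta-net formula (\cite{kl94}, see also \cite[Lemma 4.8]{ver07}), the same diagram with $j$ unnormalized nested cups has squared norm
$$\frac{[a+b+j+1]!\,[a]!\,[b]!\,[j]!}{[a+b+1]!\,[a+j]!\,[b+j]!},\qquad a=2m-j,\quad b=2k-j,$$
with quantum integers at $q^{1/2}$. This is comparable to $q^{-j/2}$, uniformly in $a,b,j$.

\begin{prop}\label{facts}
\begin{enumerate}
\item There is a sequence $\varepsilon_J\to0$ such that, for all $m,k$, every Hilbert space $L$, and all unit vectors $\xi\in H_m$, $\zeta\in H_k\ot L$,
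$$\sum_{j>J}\|((V_j^{m,k})^*\ot1)(\xi\ot\zeta)\|^2\leq\varepsilon_J^2.$$
\item For $j\leq l\leq m$ and $j\leq2k$, both $(1_{m-l}\ot V_j^{l,k})p_{m+k-j}$ and $(p_m\ot1_k)(1_{m-l}\ot V_j^{l,k})$ are within $Cq^{l-j}$ of $V_j^{m,k}$. The mirror statement, in which $k$ is shortened instead of $m$, also holds.
\item There is a finite set $\mathcal A\subset H_1$ of at least two pairwise non-proportional unit vectors with the following property. Draw an arrow $b\to b'$ when $b\ot b'\in H_2$. Then any two vertices are joined by paths of every sufficiently large length.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The eigenvalues of $Q_1$ are symmetric under inversion, there are at least four of them, and their sum is $q+1+q^{-1}$. If $\lambda=\|Q_1\|>1$, the eigenvalues other than $\lambda^{\pm1}$ contribute at least $2$, so $\lambda+\lambda^{-1}<q+q^{-1}$. Thus $q\|Q_1\|<1$ in all cases. Let $i=\lfloor j/2\rfloor$. The squares of the Schmidt coefficients of $r_i$ are at most $\|Q_i\|/d_i\leq(q\|Q_1\|)^i$. Therefore $\|(1\ot r_i^*\ot1)(\xi\ot\zeta)\|^2\leq(q\|Q_1\|)^i$. By \eqref{V}, the $j$-th term of the sum is at most $C(q\|Q_1\|)^i$.

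(2) The map $t_j$ does not touch the first $m-j$ legs. In either expression we may therefore insert $p_{m-j}$ on these legs, and move it next to $1\ot p_l$ or to $1\ot p_{l+k-j}$ respectively. By \eqref{jw}, both expressions are within $Cq^{l-j}$ of $(\kappa_j^{l,k}/\kappa_j^{m,k})V_j^{m,k}$. The first is isometric on $H_{m+k-j}$, so the ratio is within $Cq^{l-j}$ of $1$. The mirror statement has the same proof.

(3) For $b,b'\in\ker\psi$, we have $b\ot b'\in H_2$ exactly when $bb'=0$. If $B=\C^N$, then $\psi$ is uniform, and the vectors $e_1-e_2$, $e_3-e_4$, $e_5-e_1$, $e_2-e_3$, $e_4-e_5$ form a pentagon with arrows in both directions. Otherwise, choose $2\times2$ matrix units in a block of $B$, taken from a basis which diagonalizes the density of $\psi$. The projection $f=1-e_{11}-e_{22}$ is non-zero because $\dim(B)\geq5$. Choose $\lambda,\lambda'$ so that all the vertices of the cycle
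$$e_{12}\to e_{11}-\lambda f\to e_{21}\to e_{22}-\lambda'f\to e_{12}$$
lie in $\ker\psi$. There is also an arrow $e_{12}\to e_{12}$. In both cases the graph is strongly connected and has cycles of coprime lengths. It remains to normalize the vectors.
\end{proof}

The inequality $q\|Q_1\|<1$ plays a similar role in the study of stationary states in \cite{kksv22,av24}. A path $b_1\to\dots\to b_k$ in $\mathcal A$ gives a unit vector $b_1\ot\dots\ot b_k\in H_k$, which we call a \emph{string}. For each $s\geq1$, some string has two different factors at distance $s$. Otherwise all paths of length divisible by $s$ would be closed, contradicting (3).

\section{Intertwiners and fusion rules of $\G\wr_{*,\beta}\Hq$}

In this section $\G$, $\Hq$ and $\beta$ are arbitrary. We describe the intertwiners by two-coloured noncrossing partitions and deduce the fusion rules.

\begin{deff}[\cite{ft25}]\label{def}
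Let $C(\W)$ be the universal unital C*-algebra generated by $C(\Hq)$ and by the coefficients of a unital $*$-homomorphism $\rho:C(\G)\to B\ot C(\W)$ whose range commutes with $\beta(B)$. For $\alpha\in\Rep(\G)$, let $a(\alpha)$ be the unitary on $H_\alpha\ot L^2(B,\psi)$, with coefficients in $C(\W)$, given by
\begin{equation}\label{coact}
\xi\ot b\longmapsto(\id\ot\rho)(\alpha)\,(\xi\ot\beta(b)).
\end{equation}
The free wreath product $\W=\G\wr_{*,\beta}\Hq$ is $C(\W)$ with the comultiplication which extends that of $\Hq$ and makes every $a(\alpha)$ a representation.
\end{deff}

For the universal action of $\aut$, this is the quantum group $\G\wr_*\aut$ of \cite{pit16,fp16}, by \cite[Proposition 3.12]{ft25}. For $B=\C$ it is the free product $\G*\Hq$ of \cite{wan95}.

Since $\rho(C(\G))$ commutes with $\beta(B)$, formula \eqref{coact} makes $\alpha_i=H_\alpha\ot B_i$ a $\W$-equivariant $B_i$-$B_i$ correspondence, for every $i\in I$. Multiplication identifies $\alpha_i\ot\gamma_i$ with $(\alpha\ot\gamma)_i$, and $a(\alpha)=\bigoplus_{i\in I}X_i\alpha_i\bar X_i$.

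\begin{notaz}
A \emph{white letter} from $i$ to $j$ is an object of $\CC_{ij}$. A \emph{black letter} from $i$ to $i$, where $i\in I$, is a representation $\alpha$ of $\G$, realized as $\alpha_i$. There are no black letters at $0$. A \emph{word} $x$ is a composable sequence of letters. We write $\omega(x)$ for the tensor product of its letters, $d_x$ for the product of their dimensions $d$, and $\bar x$ for the reversed word of their conjugates. A word from $0$ to $0$ is called \emph{closed}. In that case $\omega(x)$ is a representation of $\W$.

Let $y,y'$ be words with the same endpoints, possibly empty, whose letters all have one colour. A \emph{monochrome morphism} $T:\omega(y)\to\omega(y')$ is a morphism of $\CC$ in the white case. In the black case it is an intertwiner of $\G$ tensored with $\id_{B_i}$. The maps
$$1\ot T\ot1:\omega(x,y,x')\longrightarrow\omega(x,y',x')$$
are called \emph{elementary}, and they are $\W$-equivariant. When $y$ is empty we speak of an \emph{insertion}.

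Start from $1\in\C=\omega(\emptyset)$ and apply insertions until a closed word $x$ is reached. The groups of letters inserted together are the blocks of a noncrossing partition of $x$. Each block has one colour and is decorated by a monochrome morphism from the unit. We denote by $NC(x)$ the set of these decorated partitions. The resulting vector $T_p\in\omega(x)$ depends only on $p\in NC(x)$, because insertions at different places commute.
\end{notaz}

\begin{theorem}\label{inter}
For every closed word $x$,
$$\Hom(1,\omega(x))=\mathrm{span}\{T_p\,|\,p\in NC(x)\}.$$
\end{theorem}

\begin{proof}
Let $F(x)$ be the right-hand side. It consists of invariant vectors, so only the inclusion $\subseteq$ needs a proof.

We first show that elementary maps preserve the family $F$. By Frobenius reciprocity, an elementary map is an insertion followed by contractions $\omega(\ell,\ell')\to1$ of adjacent letters of the same colour. So consider such a contraction, applied to $T_p$. If $\ell$ and $\ell'$ are in the same block, we contract the decoration of that block. This gives a scalar if the block disappears, since the units are simple. If they are in different blocks, then either these blocks are side by side, or one is nested directly in the other. In both cases the two insertions can be performed consecutively. They have the same colour, so they combine into one insertion, and we are back in the first case.

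Let $\mathscr E$ be the category whose objects are the closed words, with Hilbert spaces $\omega(x)$, and whose morphisms are spanned by the compositions of elementary maps. It is a concrete rigid monoidal C*-category, the conjugate of $x$ being $\bar x$. By the first step, its space of morphisms from $\emptyset$ to $x$ is $F(x)$. Tannaka--Krein duality \cite{wor88,nt13} gives a compact quantum group $\W'$ and representations $\omega'(x)$ on the spaces $\omega(x)$, whose intertwiners are exactly the morphisms of $\mathscr E$.

We check that $C(\W')$ satisfies the relations of Definition \ref{def}. The white letters at $0$ give a morphism $C(\Hq)\to C(\W')$. Let $u'$ and $\beta'$ be the images of $u$ and $\beta$. Put $a'(\alpha)=\bigoplus_i\omega'(X_i,\alpha,\bar X_i)$, and write $\beta_\alpha$ for its coaction on $H_\alpha\ot L^2(B,\psi)$. This is natural in $\alpha$, so the formula
$$\beta_\alpha(e_k\ot1)=\sum_le_l\ot\rho'(\alpha_{lk})$$
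defines a linear map $\rho':\Pol(\G)\to B\ot\Pol(\W')$. It is unital because $a'(1)=u'$. The map $(\xi\ot b)\ot(\xi'\ot b')\mapsto\xi\ot\xi'\ot bb'$ is built from elementary maps, so it intertwines $a'(\alpha)\ot a'(\gamma)$ with $a'(\alpha\ot\gamma)$. Hence $\rho'$ is multiplicative. Taking one of the two representations trivial, we also get
$$\beta_\alpha(e_k\ot b)=\sum_le_l\ot\rho'(\alpha_{lk})\beta'(b)=\sum_le_l\ot\beta'(b)\rho'(\alpha_{lk}).$$
Thus the range of $\rho'$ commutes with $\beta'(B)$, and $a'(\alpha)=(\id\ot\rho')(\alpha)u'_{23}$, where $B$ acts by left multiplication. So $(\id\ot\rho')(\alpha)$ is unitary. Its inverse is $(\id\ot\rho')(\alpha^*)$, which shows that $\rho'$ preserves the involution. By universality there is $\pi:C(\W)\to C(\W')$ which extends the morphism on $C(\Hq)$ and sends $a(\alpha)$ to $a'(\alpha)$.

Finally, let $x$ be a closed word. Insert an isometry $1_i\to\bar X_iX_i$ on both sides of each black letter. This embeds $x$, by an isometry of $\mathscr E$, into a tensor product of representations of $\Hq$ and of words $(X_i,\alpha,\bar X_i)$. The isometry is an intertwiner for both $\W$ and $\W'$, so $\pi$ sends $\omega(x)$ to $\omega'(x)$. A vector invariant under $\omega(x)$ is therefore invariant under $\omega'(x)$, and lies in $F(x)$.
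\end{proof}

\begin{deff}
A word is \emph{reduced} if its colours alternate and its letters are simple and different from the units. Let $M$ be the set of reduced closed words, with letters taken up to isomorphism. It consists of the empty word, the non-trivial irreducible representations of $\Hq$, and the words
$$(E_0,\alpha^1,E_1,\dots,\alpha^n,E_n),\qquad n\geq1.$$
Here the $\alpha^k$ are non-trivial irreducible representations of $\G$. The $E_k\in\CC_{i_ki_{k+1}}$ are simple and are not units, with $i_0=i_{n+1}=0$ and $i_1,\dots,i_n\in I$. For simple letters of one colour, $N_{\ell\ell'}^z$ is the multiplicity of $z$ in $\ell\ot\ell'$, computed in $\CC$ or in $\Rep(\G)$.
\end{deff}

\begin{theorem}\label{main}
Let $\G$ and $\Hq$ be compact quantum groups and let $\beta$ be any action of $\Hq$ on a finite dimensional C*-algebra, preserving a faithful state. The $\omega(x)$, $x\in M$, form a complete family of pairwise inequivalent irreducible representations of $\G\wr_{*,\beta}\Hq$. The conjugate of $\omega(x)$ is $\omega(\bar x)$, and its quantum dimension is $d_x$. For non-empty $x,y\in M$,
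$$\omega(x)\ot\omega(y)=\delta_{y,\bar x}\,1\ \oplus\bigoplus_{\substack{x=(x',\ell,t)\\ y=(\bar t,\ell',y')}}\ \bigoplus_{z\neq1}N_{\ell\ell'}^z\,\omega(x',z,y').$$
Here $x',t,y'$ are possibly empty words, $\ell,\ell'$ are letters, which necessarily have the same colour, and $z$ runs over the simple letters of that colour other than the unit.
\end{theorem}

\begin{proof}
Let $(x,\ell)$ and $(\ell',y)$ be composable reduced words, not necessarily closed, with $\ell$ and $\ell'$ of the same colour. Decomposing $\ell\ot\ell'$ gives
\begin{equation}\label{rec}
\omega(x,\ell)\ot\omega(\ell',y)=\bigoplus_{z\neq1}N_{\ell\ell'}^z\,\omega(x,z,y)\ \oplus\ \delta_{\ell',\bar\ell}\ \omega(x)\ot\omega(y),
\end{equation}
and the words $(x,z,y)$ are reduced. Non-empty words of $M$ begin and end with white letters, and they visit $0$ only at their ends. So we can iterate \eqref{rec}, and if one word is exhausted then so is the other. This proves the fusion formula.

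Let $x\in M$ be non-empty. A noncrossing partition always has a block which is an interval. For $p\in NC(x)$, such a block is a single letter, since the colours alternate. Its decoration is a morphism from a unit to a simple object which is not a unit, so it is zero. By Theorem \ref{inter}, $\omega(x)$ has no non-zero invariant vector.

The standard solutions for the letters combine into a solution of the conjugate equations for $\omega(x)$ and $\omega(\bar x)$, both of whose vectors have squared norm $d_x$. The fusion formula now gives
$$\dim\Hom(\omega(x),\omega(y))=\dim\Hom(1,\omega(\bar x)\ot\omega(y))=\delta_{x,y}.$$
So the $\omega(x)$ are irreducible and pairwise inequivalent, with quantum dimension $d_x$. Their direct sums are stable under tensor products and conjugates, and include the $a(\alpha)$ and the representations of $\Hq$. Hence the family is complete.
\end{proof}

\begin{example}
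Let $\Hq=\aut$, with $\psi$ a $\delta$-form and $\dim(B)\geq4$. Then $I=\{1\}$, and the simple objects of $\CC_{ij}$ are the Jones--Wenzl objects $s_n$ with $n\equiv i+j\pmod2$. For $\G=\widehat\Gamma$, send $s_{2k}$ to the word $e^k$ on $\Gamma$, and
$$(s_{2k_0+1},g_1,s_{2k_1+2},\dots,g_n,s_{2k_n+1})\longmapsto(e^{k_0},g_1,e^{k_1},\dots,g_n,e^{k_n}).$$
This recovers the main theorem of \cite{pit16}. The same relabelling recovers that of \cite{fp16}.
\end{example}

\begin{example}
Let $\Lambda$ be a finite group and let $\Hq=\widehat\Lambda$ act on $C^*(\Lambda)$ by the comultiplication, as in \cite{fq25,qiu26}. Then $X=X_1$ is the only simple object of $\CC_{01}$, and $\CC_{11}\simeq\Rep(\Lambda)$. The irreducible representations are the elements of $\Lambda$ and the words $(X,\alpha^1,\pi_1,\dots,\pi_{n-1},\alpha^n,\bar X)$, where the $\pi_k$ are non-trivial irreducible representations of $\Lambda$. Such a word has dimension $|\Lambda|\prod\dim(\alpha^k)\prod\dim(\pi_k)$.
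\end{example}

\section{Properties of $\G\wr_{*,\beta}\Hq$}

\subsection{Averaging operators}

In this subsection $\W$ is any compact quantum group. For a representation $v$, consider the unital completely positive map
$$P_v(a)=(\tr_v\ot\id)(v^*(1\ot a)v),\qquad a\in C_r(\W).$$
We say that $\W$ has the \emph{averaging property} if $\inf_v\|P_v(a)-h(a)1\|=0$ for every $a\in C_r(\W)$. It suffices to check this on $\Pol(\W)$. This is a form of the Powers property of \cite{av24}, and its consequences are known \cite{vv07,av24}. We recall the proof.

\begin{prop}\label{cons}
If $\W$ has the averaging property, then $C_r(\W)$ is simple, $h$ is its only KMS state for $\sigma$, and $L^\infty(\W)$ is a factor.
\end{prop}

\begin{proof}
The maps $P_v$ preserve closed ideals and $h$ is faithful, so every non-zero closed ideal contains $1$. If $\phi$ is a KMS state, then
$$\phi(P_v(a))=d_v^{-1}\sum_{i,j}Q_j\,\phi(v_{ij}^*av_{ij})=d_v^{-1}\sum_{i,j}Q_i^{-1}\phi(av_{ij}v_{ij}^*)=\phi(a),$$
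so $\phi=h$. A non-zero central projection $z\in L^\infty(\W)$ gives a normal KMS state $h(z\,\cdot)/h(z)$. It equals $h$, so $z=1$.
\end{proof}

\begin{deff}
A \emph{slice} from $v$ to $v'$ is an operator
$$S=(1\ot\zeta'^*)\,g\,(1\ot\zeta):H_v\to H_{v'},$$
where $K,K'$ are any representations, $g\in\Hom(v\ot K,v'\ot K')$ is a contraction, and $\zeta\in K$, $\zeta'\in K'$ are unit vectors. We write $\Sl(v,v')$ for the set of slices.
\end{deff}

\begin{prop}\label{slice}
Let $w$ be a non-trivial irreducible representation, and let $a=(\xi'^*\ot1)w(\xi\ot1)$ with $\xi,\xi'$ unit vectors. Let $V:H_{v'}\to H_w\ot H_v$ run over isometric intertwiners with $\sum VV^*=1$, and put $L_V=V^*(\xi\ot\cdot)$. Then
$$\|P_v(a)\|\leq\sum_V\ \sup_{S\in\Sl(v,v')}|\tr_v(S^*L_V)|.$$
Moreover $\tr_v(L_V)=0$ whenever $v'=v$.
\end{prop}

\begin{proof}
Let $K=L^2(\W)$, with the representation given by $\Delta$. The maps $\mu_i=(e_i^*\ot1)v:H_v\ot K\to K$ are intertwiners, by the formula for $\Delta(v_{ij}b)$. So is $\mu=(\xi'^*\ot1)w:H_w\ot K\to K$. Hence
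$$\Theta=\sum_i\mu_i^*\,\mu\,(1\ot\mu_i)\in\Hom(w\ot v\ot K,v\ot K).$$
This is a contraction because $v$ is unitary, and $v^*(1\ot a)v=\Theta(\xi\ot1\ot1)$. Insert $\sum VV^*=1$ and take a matrix coefficient on $K$. This writes each coefficient of $P_v(a)$ between unit vectors as $\sum_V\tr_v(S_V^*L_V)$, with $S_V$ a slice of $(V^*\ot1)\Theta^*$. Finally, if $v'=v$, then $(\id\ot\tr_v)(V^*)\in\Hom(w,1)=0$.
\end{proof}

\subsection{The case of a non-trivial $\G$}

Here the fusion rules do most of the work.

\begin{theorem}\label{nontriv}
Let $\G$ be non-trivial. Then $\W=\G\wr_{*,\beta}\Hq$ has the averaging property in each of the following cases:
\begin{enumerate}
\item[(a)] $\dim(B)\geq3$ and $u=1\oplus u^1$ with $u^1$ irreducible;
\item[(b)] $B=\C$, so that $\W=\G*\Hq$, and $\Hq$ has an irreducible representation of dimension greater than $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
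In both cases $I=\{1\}$ and $X=X_1$ is simple. Fix a non-trivial irreducible representation $\alpha$ of $\G$. In case (a), Frobenius reciprocity gives $\bar XX=1\oplus D$, with $D$ simple and $d_D=d_{u^1}\geq2$. In case (b), let $D\in\CC_{11}=\Rep(\Hq)$ be irreducible of dimension greater than $1$.

There is a third simple object $D'\neq1,D$ in $\CC_{11}$. Otherwise every irreducible representation of $\Hq$ would be contained in $X\bar X\oplus XD\bar X$, so $\Hq$ would be finite. Then $d_D\geq2$ would be an integer with $d_D^2\equiv1\pmod{d_D}$, which is impossible.

\emph{Choice of $v$.} Fix integers $k\geq L\geq1$ and $n$. Using powers to denote repetition, put
$$w_1=(X,(\alpha,D)^L),\qquad w_2=((\alpha,D)^k,\alpha,D',(\alpha,D)^k),\qquad t=((\alpha,D)^n,\alpha,\bar X).$$
Let $w=(w_1,w_2)$ and $v=\omega(w,t)$. Below, $o(1)$ refers to $n\to\infty$ with $L,k$ fixed.

Let $a$ be a coefficient of $\omega(x)$ as in Proposition \ref{slice}, where $x\in M$ is non-empty and has at most $L$ letters. By \eqref{rec}, $\omega(x)\ot\omega(w_1)$ is a sum of correspondences $\omega(w_1')$. Each $w_1'$ is reduced, ends with $D$, and has a length differing from that of $w_1$ by less than $L$. The number $N$ of summands does not depend on $k$ or $n$. So the summands of $\omega(x)\ot v$ are the $v'=\omega(w',t)$ with $w'=(w_1',w_2)$. Moreover $L_V=f\ot1$, for a right $B$-linear contraction $f:\omega(w_1)\to\omega(w_1')$.

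If $w'\neq w$, then neither word is a prefix of the other. This is clear for equal lengths. Otherwise the letter $D'$ of $w_2$ sits in $w'$ at a position where $w$ has another letter.

\emph{Removing the complete cancellations.} Let $K$ be a representation of $\W$. By \eqref{rec}, $\omega(t)\ot K$ is a sum of correspondences given by reduced words. These begin with a black letter, except for one summand $\omega(y_0)$ for each summand $\omega(\bar t,y_0)$ of $K$. Let $e$ be the projection onto the summands which begin with a black letter.

The partial trace $(\Tr(Q_v^{-1}\cdot)\ot\id)(1_w\ot(1-e))$ is an intertwiner. It equals $d_wd_{y_0}/(d_td_{y_0})$ on $\omega(\bar t,y_0)$, and it vanishes on the other summands of $K$. Every state on $\mathcal L(H_v)$ is dominated by $\|Q_v\|\Tr(Q_v^{-1}\cdot)$. So for every unit vector $\zeta\in K$,
\begin{equation}\label{cancel}
\|(1_w\ot(1-e))(1_v\ot\zeta)\|^2\leq\|Q_v\|\,d_w/d_t.
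\end{equation}
Now $v\subset\omega(w,\alpha,\bar X)\ot b^{\ot n}$, where $b=a(\alpha)$ in case (a) and $b=D\ot a(\alpha)$ in case (b). The duality vector of $a(\alpha)$ is the tensor product of those of $\alpha$ and $u$, up to the order of the legs, so $Q_{a(\alpha)}=Q_\alpha\ot Q_u$. Since $\|Q_u\|<d_D$ in case (a) and $\|Q_D\|<d_D$ in case (b), we have $\|Q_b\|<d_\alpha d_D$. As $d_t\geq(d_\alpha d_D)^n$, the right-hand side of \eqref{cancel} is $o(1)$. The same holds for $w'$ and $v'$.

Let $S$ be a slice of $g\in\Hom(v\ot K,v'\ot K')$. Up to an error $o(1)$, uniform in $S$, we may replace $g$ by $(1_{w'}\ot e')g(1_w\ot e)$, where $e'$ is the projection attached to $K'$. This operator goes from a sum of irreducible representations whose words begin with $w$ to a sum of those whose words begin with $w'$. By Theorem \ref{main} it vanishes if $w'\neq w$. If $w'=w$, it has the form $1_w\ot g'$, by Schur's lemma. In that case $S=1_w\ot S'+o(1)$, where $S'$ is a left $B$-linear contraction of $\omega(t)$.

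\emph{The terms with $w'=w$.} For a word $E$ and a bimodule endomorphism $T$ of $\omega(E)$, not necessarily equivariant, put $\tau_E(T)=d_E^{-1}R_E^*(T\ot1)R_E$. This is a central element of the algebra acting on the left, and $\tau_{(w,t)}=\tr_v$. If $E$ goes from $1$ to $1$, then $\theta_E(z)=\tau_E(1\ot z)$ is a unital positive map of the centre $Z(B)$, and $\theta_{EE'}=\theta_E\theta_{E'}$. Taking the partial traces one after the other, we find
$$\tr_v(f\ot1_{w_2}\ot S'^*)=\tau_{w_1}\big(f\,(1\ot\theta_{w_2}(z))\big),\qquad z=\tau_t(S'^*),\quad\|z\|\leq1.$$
In case (b), $\theta_{w_2}(z)$ is a scalar. In case (a), the map $\id+d_D\theta_D=d_u\theta_{\bar XX}$ takes scalar values, because $\bar XX$ passes through $B_0=\C$. So $\theta_D$ acts as $-d_D^{-1}$ on $Z(B)/\C1$, and $\theta_{w_2}(z)$ is within $4^{-k}$ of a scalar. Since $\tau_{w_1}(f)=\tr_v(L_V)=0$, the displayed quantity has modulus at most $4^{-k}$.

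Proposition \ref{slice} now gives $\|P_v(a)\|\leq N4^{-k}+o(1)$. An element of $\Pol(\W)\cap\ker h$ is a finite linear combination of such coefficients $a$. We conclude by choosing first $L$, then $k$, then $n$.
\end{proof}

\subsection{The case of a trivial $\G$}\label{sstl}

We now take $\Hq=\aut$, with $\psi$ a $\delta$-form and $\dim(B)\geq5$, and write $\Sl(m,m')$ for $\Sl(u^m,u^{m'})$. The operators $L_V$ act near the left end of $H_m$. We show that slices act near the right end, and then that the two ends are asymptotically independent. For $O_N^+$, a related estimate on partial traces of Jones--Wenzl projections was proved in \cite{fv16} by direct computation.

\begin{prop}\label{local}
Let $s\in\Z$ and $\eta>0$. For every large enough $l$, every $m\geq l$ and every $S\in\Sl(m,m+s)$, there is a contraction $S':H_l\to H_{l+s}$ such that
$$\|S-(1_{m-l}\ot S')p_m\|\leq\eta.$$
\end{prop}

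\begin{proof}
Let $S=(1\ot\zeta'^*)g(1\ot\zeta)$, and write $K=\bigoplus_kH_k\ot K_k$ and $K'=\bigoplus_kH_k\ot K'_k$. Fix $J$ with $4\varepsilon_J\leq\eta$. Cut $g$ down, on both sides, to the ranges of the $V_j$ with $j\leq J$. By Proposition \ref{facts}(1), this changes $S$ by at most $\eta/2$. By Schur's lemma, the new operator has the form
$$g^{(m)}=\sum V_{j'}^{m+s,k'}(V_j^{m,k})^*\ot g_{k'j',kj},$$
summed over $j,j'\leq J$ and $k-j=s+k'-j'$. For each value of $k-j$, the operator matrix $(g_{k'j',kj})$ is a contraction. So for $l\geq J+|s|$, the operator $g^{(l)}$ defined with the same coefficients is a contraction too. By Proposition \ref{facts}(2),
$$\big\|V_{j'}^{m+s,k'}(V_j^{m,k})^*-\big(1_{m-l}\ot V_{j'}^{l+s,k'}(V_j^{l,k})^*\big)(p_m\ot1)\big\|\leq Cq^{l-|s|-J}.$$
For fixed $j,j'$, the sum over $k$ is an orthogonal direct sum. Hence $g^{(m)}$ is within $C(J+1)^2q^{l-|s|-J}$ of $(1_{m-l}\ot g^{(l)})(p_m\ot1)$. For large $l$ we can take $S'=(1\ot\zeta'^*)g^{(l)}(1\ot\zeta)$.
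\end{proof}

\begin{prop}\label{mix}
Let $T:H_{n_0}\to H_{n_0+s}$ be a linear map, with $\tr_{n_0}(T)=0$ if $s=0$. Put $T_n=p_{n+s}(T\ot1)p_n$ for $n\geq n_0$. Then
$$\lim_{n\to\infty}\ \sup_{S\in\Sl(n,n+s)}|\tr_n(S^*T_n)|=0.$$
\end{prop}

\begin{proof}
Suppose that $|\tr_n(S_n^*T_n)|\geq\varepsilon>0$ for infinitely many $n$, with $S_n\in\Sl(n,n+s)$. For an operator $Y$ from $H_m$ to any Hilbert space, put $\|Y\|_2=\tr_m(Y^*Y)^{1/2}$. Since $(\id\ot\Tr(Q_{n-m}\cdot))(p_n)=(d_n/d_m)p_m$, we have $\|(Y\ot1)p_n\|_2=\|Y\|_2$. For the same reason $\tr_n(T_n)=0$ if $s=0$.

\emph{Step 1: a martingale.} For $S:H_n\to H_{n+s}$ and $n_0\leq m\leq n$, let
$$E_m(S)=\frac{d_md_{n-m}}{d_n}\,(\id\ot\tr_{n-m})(S):H_m\to H_{m+s}.$$
Then $\tr_n(S^*(Y\ot1)p_n)=\tr_m(E_m(S)^*Y)$ for all $Y:H_m\to H_{m+s}$, and $E_mE_{m'}=E_m$ for $m\leq m'$. The factor $d_md_{n-m}/d_n$ is at most $C$. If $S$ is a slice, then $(\id\ot\tr_{n-m})(S)$ is a convex combination of slices, with $K,K'$ replaced by $H_{n-m}\ot K$, $H_{n-m}\ot K'$.

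Pass to a subsequence along which $Z_m=\lim_nE_m(S_n)$ exists for every $m\geq n_0$. Then $\|Z_m\|\leq C$, $E_m(Z_{m'})=Z_m$, and
\begin{equation}\label{low}
|\tr_m(Z_m^*T_m)|\geq\varepsilon.
\end{equation}
The conclusion of Proposition \ref{local} passes to convex combinations and limits, so it holds for the $Z_m$ up to the factor $C$. Also,
\begin{equation}\label{mart}
\|Z_{m'}-(Z_m\ot1)p_{m'}\|_2^2=\|Z_{m'}\|_2^2-\|Z_m\|_2^2\longrightarrow0\qquad(m'\geq m\to\infty),
\end{equation}
because the equality shows that the bounded sequence $\|Z_m\|_2$ is increasing.

\emph{Step 2: $Z$ almost commutes with operations at the right end.} For a unit vector $c\in H_k$ and $j\leq2k$, put
$$R^m_{j,c}=(V_j^{m,k})^*(\,\cdot\ot c):H_m\to H_{m+k-j}.$$
We claim that, for fixed $j$ and $c$,
\begin{equation}\label{comm}
\|Z_{m+k-j}R^m_{j,c}-R^{m+s}_{j,c}Z_m\|_2\longrightarrow0\qquad(m\to\infty).
\end{equation}
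Since $cc^*\leq\|Q_k^{-1}\|Q_k$, every operator $Y$ on $H_{m+k-j}$ satisfies
$$\|YR^m_{j,c}\|_2^2\leq\|Q_k^{-1}\|\,\frac{d_{m+k-j}}{d_m}\,\|Y\|_2^2,$$
and the factor is bounded in $m$. Let $m_0=\lfloor m/2\rfloor$ and $m_1=m-m_0$. Write $\approx$ for equality up to a term which tends to $0$ in $\|\cdot\|_2$. Using \eqref{mart} and Proposition \ref{facts}(2) alternately, we get
$$Z_{m+k-j}R^m_{j,c}\approx(Z_{m_0}\ot1)R^m_{j,c}\approx(Z_{m_0}\ot R^{m_1}_{j,c})p_m\approx(1\ot R^{m_1}_{j,c})Z_m\approx R^{m+s}_{j,c}Z_m.$$
This proves \eqref{comm}.

\emph{Step 3: testing on strings.} Fix $J$ with $\varepsilon_J^2\leq1/2$, and let $\eta>0$. Choose $l\geq J+|s|$ so large that Proposition \ref{local} applies, and that the errors in Proposition \ref{facts}(2) are at most $\eta$ for $j\leq J$. Fix two strings $c_1,c_2$ of length $l$. By Proposition \ref{facts}(3), there is $l_0$ such that for each $j\leq J$ we can find a string $c_0^j$ of length $l_0+j$ for which $c=c_1\ot c_0^j\ot c_2$ is a string. If $s\neq0$, we also arrange that $c_0^j$ has two different factors at distance $|s|$.

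The length of $c$ is $k=2l+l_0+j$. So the index $n=m+k-j=m+2l+l_0$ does not depend on $j$. Put $R_j^m=R^m_{j,c_1}$. By the mirror form of Proposition \ref{facts}(2), $R^m_{j,c}$ is within $\eta$ of $R_j^m\ot c_0^j\ot c_2$, and likewise with $m+s$ in place of $m$. Moreover, $Z_n$ is within $C\eta$ of $(1\ot Z_n')p_n$, where $Z_n'$ acts on the last $l$ legs and $\|Z'_n\|\leq C$. Hence \eqref{comm} gives, for large $m$ and all $j\leq J$,
\begin{equation}\label{key}
\big\|R_j^m\ot c_0^j\ot Z_n'c_2\ -\ R_j^{m+s}Z_m\ot c_0^j\ot c_2\big\|_2\leq C\eta.
\end{equation}

Suppose that $s\neq0$. In the two terms of \eqref{key}, the positions of $c_0^j$ differ by $s$. So there is a leg on which the first term carries some $b\in\mathcal A$ and the second carries some $b'\in\mathcal A$ with $b'\neq b$. Project this leg onto $b^\perp$. This kills the first term, and multiplies the norm of the second by $(1-|\langle b,b'\rangle|^2)^{1/2}\geq1/C$. Thus $\|R_j^{m+s}Z_m\|_2\leq C\eta$. In this case put $\lambda=0$.

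Suppose that $s=0$. Pair the last legs in \eqref{key} with $c_0^j\ot c_2$. This gives $\|R_j^m(Z_m-\lambda)\|_2\leq C\eta$, where $\lambda=c_2^*Z_n'c_2$ does not depend on $j$.

By Proposition \ref{facts}(1), $\sum_{j\leq J}(R_j^{m+s})^*R_j^{m+s}\geq1/2$ on $H_{m+s}$. In both cases we obtain $\|Z_m-\lambda\|_2\leq C\sqrt{J+1}\,\eta$, and so
$$|\tr_m(Z_m^*T_m)|=|\tr_m((Z_m-\lambda)^*T_m)|\leq C\sqrt{J+1}\,\|T\|\,\eta.$$
For small $\eta$ this contradicts \eqref{low}.
\end{proof}

\begin{theorem}\label{tl}
Let $\psi$ be a $\delta$-form on $B$, with $\dim(B)\geq5$. Then for every $a\in C_r(\aut)$,
$$\lim_{n\to\infty}\|P_{u^n}(a)-h(a)1\|=0.$$
\end{theorem}

\begin{proof}
By linearity and density, we may assume that $a$ is a coefficient of $u^{n_0}$ as in Proposition \ref{slice}, with $n_0\geq1$. For $n\geq n_0$, the isometries in that proposition are the $V=V_j^{n_0,n}$ with $0\leq j\leq2n_0$. Fix $j$, and put $s=n_0-j$ and $T=(V_j^{n_0,n_0})^*(\xi\ot\cdot)$. By \eqref{V}, $L_V=(\kappa_j^{n_0,n}/\kappa_j^{n_0,n_0})T_n$, and the ratio is bounded. If $s=0$, then $\tr_{n_0}(T)=0$ by Proposition \ref{slice}. By Proposition \ref{mix}, each of the $2n_0+1$ terms bounding $\|P_{u^n}(a)\|$ tends to $0$.
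\end{proof}

\begin{remark}\label{of}
Theorem \ref{tl} also holds for $O_F^+$, for every $F\in GL_N(\C)$ with $F\bar F=\pm1$ and $N\geq3$. Hence $C_r(O_F^+)$ is simple and $L^\infty(O_F^+)$ is a factor.

Indeed, the proof used only $d_n\asymp q^{-n}$, formula \eqref{V} and Proposition \ref{facts}. For $O_F^+$, a leg is one strand $H_1=\C^N$, we have $d_1=q+q^{-1}$, and we set $V_j=0$ for odd $j$. The estimates \eqref{jw} and \eqref{V} hold by the same references. The inequality $q\|Q_1\|<1$ holds because the eigenvalues of $Q_1$ are symmetric under inversion and there are at least three of them. Finally, by \cite{bdv06} there are an orthonormal basis $(e_i)$ and an involution $i\mapsto\bar i$ such that $r_1=\sum\lambda_ie_i\ot e_{\bar i}$. Take this basis as $\mathcal A$. Then $e_i\to e_j$ whenever $j\neq\bar i$, so for $N\geq3$ any two vertices are joined by a path of length $2$, and hence by paths of every greater length.
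\end{remark}

\subsection{Simplicity and factoriality}

We now combine the two cases and drop the $\delta$-form condition.

\begin{theorem}\label{simple}
Let $\G$ be a compact quantum group and let $\psi$ be a faithful state on $B$, with $\dim(B)\geq2$. Assume that $\W=\G\wr_*\aut$ is non-trivial. Then $C_r(\W)$ is simple if and only if $\W$ is not coamenable and $(B,\psi)$ is not $\C^2$ with the uniform state. In that case $h$ is the only KMS state of $C_r(\W)$ for $\sigma$, hence the only trace if $\W$ is of Kac type, and $L^\infty(\W)$ is a factor.

These conclusions hold in particular if $\G$ is non-trivial and $\dim(B)\geq3$, or if $\psi$ is a $\delta$-form and $\dim(B)\geq5$.
\end{theorem}

\begin{proof}
If $\W$ is coamenable, the counit is a character of $C_r(\W)\neq\C$. If $(B,\psi)$ is $\C^2$ with the uniform state, the relations of Definition \ref{def} make $C(S_2)$ central. So the two conditions are necessary.

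For the converse, let $B=\bigoplus_iB_i$ be the coarsest decomposition for which the normalized restrictions $\psi_i$ are $\delta_i$-forms. Then $\aut$ is the free product of the $\G^{aut}(B_i,\psi_i)$; this is Brannan's result recorded in \cite{dcfy}. The map $\rho$ splits along the $B_i$, so $\W$ is the free product of the $\W_i=\G\wr_*\G^{aut}(B_i,\psi_i)$, as in \cite{pit16,fp16}. We discard the trivial factors.

Suppose that at least two factors remain. If one of them has an irreducible representation of dimension greater than $1$, we apply Theorem \ref{nontriv}(b) and Proposition \ref{cons}. Otherwise $\W$ is the dual of a free product of two non-trivial groups. This group is not $\Z_2*\Z_2$, which is amenable. By Paschke and Salinas \cite{ps79}, its reduced C*-algebra is simple with a unique trace, and factoriality follows as in Proposition \ref{cons}.

Suppose that only one factor remains. If $\G$ is non-trivial, nothing was discarded, so $\psi$ is a $\delta$-form. Then $\dim(B)\geq3$, because the only $\delta$-form on $\C^2$ is uniform. The representation $u\ominus1$ is irreducible, by \cite{ban99,ban02} or, if $\dim(B)=3$, because $S_3^+=S_3$. So Theorem \ref{nontriv}(a) applies. If $\G$ is trivial, then $\W=\G^{aut}(B_i,\psi_i)$. For $\dim(B_i)\leq4$ this is $S_2$, $S_3$, $S_4^+$ or some $SO_q(3)$, all of which are coamenable. Thus $\dim(B_i)\geq5$ and Theorem \ref{tl} applies. In both situations we conclude by Proposition \ref{cons}.

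Non-coamenability was used only to exclude $\Z_2*\Z_2$, and to exclude $\dim(B_i)\leq4$ when $\G$ is trivial. The first exception cannot occur if $\G$ is non-trivial and $\dim(B)\geq3$. Indeed, then either there are at least three factors, or some $\W_i$ has an irreducible representation $a(\alpha)$ of dimension greater than $1$. Neither exception can occur if $\psi$ is a $\delta$-form and $\dim(B)\geq5$. This proves the last assertion.
\end{proof}

\begin{remark}
For a general action $\beta$, Theorem \ref{nontriv} gives only a sufficient condition for simplicity. Some hypothesis on $\beta$ is needed: for the translation action of $\widehat\Lambda$, the centre of $\Lambda$ is central in $C_r(\W)$ \cite{fq25}. We have not classified the simple cases among all actions.
\end{remark}

\end{document}
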